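# A dispersion relation between imaginary potential and entropic force at finite chemical potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** The imaginary potential and the entropic force are usually regarded as independent causes of quarkonium melting. We show that in the charged AdS$_5$ plasma they come from one analytic function. For a pair at rest, or moving transverse to its axis with any rapidity, the entropic force is a dispersion integral of the imaginary potential of the complex string. This holds at all bound separations if $\mu/T\le 2\sqrt3\,\pi$, and up to 96% of the dissociation length for any $\mu/T$. We also prove that at fixed temperature the chemical potential strictly decreases the dissociation length, for every rapidity and orientation.

## I. Introduction

The suppression of heavy quarkonia is a standard probe of the quark-gluon plasma created at RHIC and the LHC. It was first attributed to color screening [1]. Later, the imaginary part of the potential [2] and the entropic force [3] were put forward as further causes. At strong coupling all three can be studied with AdS/CFT, where the $Q\bar Q$ pair is a string hanging in a black brane geometry [4].

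There are two common holographic definitions of the imaginary potential. Noronha and Dumitru estimated it from worldsheet fluctuations [5], and their method was applied to moving pairs in [6]. Albacete, Kovchegov and Taliotis instead continued the string to complex coordinates beyond the largest separation $L_{max}$ of a real string [7]. Recently, Craft and Scheihing-Hitschfeld obtained this complex string from the real-time path integral [8]. They found that it dominates just above $L_{max}$ and that a second saddle takes over further out. Both [7] and [8] treat a static pair at $\mu=0$ and locate the saddles numerically. Here ${\rm Im}V$ always refers to the saddle of [7].

The holographic entropic force was introduced by Hashimoto and Kharzeev [9] and extended to moving pairs in [10]. The subtraction appropriate to the entropy was discussed in [11].

Zhang, Hou and Chen [12] compared the two mechanisms at finite density, using the method of [5]. Their plots, for two chemical potentials, three rapidities and two orientations, indicate that $\mu$ shortens the dissociation length in both. They left the connection between the mechanisms as an open problem. The screening length in a wind [13] has also been computed in other charged backgrounds [14,15], and a recent numerical study of static pairs finds the same trend [16].

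In this paper we prove the trend for all parameters and derive an exact connection. At fixed charge, the $Q\bar Q$ force is analytic in the energy density except for one cut. Its slope below the cut gives the entropic force, and its discontinuity gives the imaginary potential. The idea of relating a free energy to a decay rate through a cut in a parameter is due to Langer and to Bender and Wu [17]. The work here is to prove that the string has no other singularities.

Section II describes the background and the string. Section III treats the onset of the imaginary potential and constructs the complex string at finite $\mu$ and rapidity. Section IV derives the dispersion relation for the entropic force. Section V summarizes the results and their limits.

## II. Setup

We use the Reissner-Nordström background of [12] with unit AdS radius,

$$ds^2=-r^2f\,dt^2+r^2d\vec x^{\,2}+\frac{dr^2}{r^2f},\qquad f=1-h,\qquad h=\frac{M}{r^4}-\frac{q^2}{r^6},\tag{1}$$

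$$M=(1+Q^2)r_h^4,\qquad q=Qr_h^3,\qquad T=\frac{r_h}{\pi}\Big(1-\frac{Q^2}{2}\Big),\qquad \mu=\sqrt3\,Qr_h .\tag{2}$$

The parameters $M$ and $q$ are proportional to the energy and charge densities. We call $(M,q)$ a plasma state if $T>0$. This means $M>3r_e^4$, where

$$r_e=(q^2/2)^{1/6},\qquad L_e\equiv\frac{\pi}{\sqrt{12}\,r_e}.\tag{3}$$

The length $L_e$, which is infinite at $q=0$, will set the range of our results.

Let the wind blow along $x_3$ with rapidity $\beta$, and put $w=\cosh^2\beta$. A stationary string has energy $\frac{\sqrt\lambda}{2\pi}\int\mathcal L\,d\sigma$, with

$$\mathcal L^2=\frac AB\,\dot r^2+A\,\dot x_1^2+B\,\dot x_3^2,\qquad A=r^4(1-wh),\qquad B=r^4(1-h).\tag{4}$$

The last term includes the contribution of $g_{t3}$, which is omitted in the parallel case of [12]. We also write

$$A=U-wM,\quad B=X-M,\quad U=r^4+\frac{wq^2}{r^2},\quad X=r^4+\frac{q^2}{r^2},\quad wB=A+(w-1)r^4 .\tag{5}$$

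The function $U$ is convex, with its minimum at $r_0=w^{1/6}r_e$. The largest zero $r_w$ of $A$ satisfies $r_w\ge r_h$ and $r_w>r_0$.

A U-shaped string turns at some $r_c>r_w$, and a subscript $c$ denotes values there. Its conserved momenta are $p_1=\sqrt{A_c}\sin\psi$ and $p_3=\sqrt{B_c}\cos\psi$. With $z=1/r$, the separation has components

$$L_1=2\sin\psi\int_0^{z_c}\!dz\sqrt{\frac{A_c}{AfN}},\qquad L_3=2\cos\psi\int_0^{z_c}\!dz\sqrt{\frac{AB_c}{B^2fN}},\tag{6}$$

where $N=\sin^2\psi\,(1-A_c/A)+\cos^2\psi\,(1-B_c/B)$.

As $\psi$ runs from $0$ to $\pi/2$, $L_1$ increases from zero and $L_3$ decreases to zero. Hence $r_c$ and the angle $\theta$ to the wind fix a unique $\psi$ and a unique distance $L$. The dissociation length $L_{max}$ is the supremum of $L$ over $r_c$.

For $\theta=\pi/2$, which includes the pair at rest, we set $p=\sqrt{A_c}$ and have

$$L=\ell(r_c)\equiv2p\int_{r_c}^\infty\frac{dr}{\sqrt{B(A-A_c)}}=2p\int_{p^2}^\infty\frac{dA}{A'\sqrt B\,\sqrt{A-p^2}},\tag{7}$$

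$$V=\frac{\sqrt\lambda}{\pi}\Big[\int_{r_c}^\infty\!dr\Big(\frac{A}{\sqrt{B(A-A_c)}}-1\Big)-r_c\Big],\qquad \frac{\partial V}{\partial L}=\frac{\sqrt\lambda}{2\pi}\,p .\tag{8}$$

The subtraction in (8) is independent of the state, as in [8,11].

## III. Imaginary potential

We begin with $L_{max}$, the distance at which the real string is lost, for arbitrary $\theta$. Use $h$ as the integration variable in (6), and hold $h_c$ and $\psi$ fixed. With $\kappa=z/z_c$,

$$\frac{A_c}{A}=\kappa^4\,\frac{1-wh_c}{1-wh},\qquad \frac{B_c}{B}=\kappa^4\,\frac{1-h_c}{1-h}.$$

The state then enters the integrands only through $\kappa$ and $dz/dh$, and they increase with both.

Put $k=Q^2$, $s=r_h^2/r^2$ and $D=2-k+3k(1-s)>0$. Then

$$h=(1+k)s^2-ks^3,\qquad z\frac{dh}{dz}=4h-2ks^3,\qquad \frac{dh}{dz}=\frac{4\pi T s^{3/2}D}{2-k}.$$

At fixed $h$ and $T$ one has $\partial_ks=-s(1-s)/D$, and therefore

$$\partial_k(ks^3)=\frac{(2-k)s^3}{D}>0,\qquad \partial_k\ln\frac{dh}{dz}=\frac{1-s}{D}\Big[\frac{6}{2-k}-\frac32+\frac{3ks}{D}\Big]>0.\tag{9}$$

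The first inequality shows that $\ln\kappa=-\int_h^{h_c}dh/(4h-2ks^3)$ decreases with $k$. The second shows that $dz/dh$ decreases. Since $\mu/T$ increases with $k$, each nonzero component in (6) strictly decreases with $\mu$.

The same is true of $L$ at fixed $h_c$ and $\theta$. For $\theta=0$ and $\pi/2$ this is immediate. For other angles, keeping $L_1$ from decreasing would need a larger $\psi$, while keeping $L_3$ from decreasing would need a smaller one.

Finally, $L\to0$ as $h_c\to0$. As $h_c\to1/w$, we have $L_1\le\ell\to0$, so $L\to0$ unless $\theta=0$ and $w>1$. In that case $L$ and the strict comparison extend continuously to $h_c=1/w$. The supremum is therefore attained, and

$$L_{max}(T,\mu_2,\beta,\theta)<L_{max}(T,\mu_1,\beta,\theta)\qquad\text{for }\ \mu_2>\mu_1\ge0.\tag{10}$$

From now on $\theta=\pi/2$. We next compare $L_{max}$ with $L_e$. Since $A/B$ is nondecreasing in $r$, we have $A/A'\le B/B'$. Using $\int_{p^2}^\infty p\,dA/(A\sqrt{A-p^2})=\pi$ in (7) gives

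$$L_{max}\le2\pi\sup_{r>r_h}\frac{\sqrt B}{B'}.\tag{11}$$

In units $r_e=1$, with $u=r^2$, one finds $B'^2/48=(u^3-1)^2/3u^3$ and

$$B-\frac{B'^2}{48}=3-M+\frac13\Big(1-\frac1u\Big)^3(1+3u-u^3).$$

The last term is negative for $u\ge2$ and at most $1/8$ for $1\le u\le2$. If $Q\le1$, then $M\ge2^{5/3}>25/8$, so $48B<B'^2$. For any plasma state, $M>3$ gives $48B/B'^2\le1+(u-1)/3u^2\le13/12$. Thus

$$L_{max}<L_e\quad\text{if }\ \mu/T\le2\sqrt3\,\pi,\qquad\qquad 0.96\,L_{max}<L_e\quad\text{always}.\tag{12}$$

We now allow the turning point to be complex. Write $r=|r|e^{-i\varphi}$ and define

$$\mathcal D=\{0<\varphi<\pi/4,\ \ |r|^6\cos2\varphi>r_0^6\}.$$

On the curved boundary of $\mathcal D$ one has $U=|r|^4(4\cos^22\varphi-1)$. The whole boundary is mapped monotonically onto the real axis, so $U$ maps $\mathcal D$ conformally onto the lower half plane. By (5), $A$ and $B$ have negative imaginary parts in $\mathcal D$ whenever ${\rm Im}M\ge0$. Integrating along the ray $r=r_cy$, which stays in $\mathcal D$, continues (7) to

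$$\ell(r_c)=\frac2{r_c}\int_1^\infty\frac{dy}{\sqrt{y^4-1}}\Big[1-\frac{\eta}{y^2(y^2+1)}\Big]^{-1/2}\frac{\sqrt{A_c}}{\sqrt{B(r_cy)}},\qquad\eta=\frac{wq^2}{r_c^6}.\tag{13}$$

Here $|\eta|<2$, and all square roots are principal.

Fix a plasma state and $0<L<L_e$. Let $\Omega$ consist of the part of $\mathcal D$ with $\varphi<\pi/6$, its mirror image, and the half line $r>r_w$. We count the roots of $\ell=L$ in $\Omega$ by the argument principle. The lower boundary of $\Omega$ runs from $r_w$ to infinity, and $\ell\to0$ at both ends. It has three pieces.

(i) On the lower side of the segment from $r_w$ to $r_0$, we have $\sqrt{A_c}=-i|A_c|^{1/2}$. The factor $\sqrt B$ is positive for $r>r_h$ and equals $-i|B|^{1/2}$ for $r_0<r<r_h$. Hence ${\rm Im}\,\ell<0$.

(ii) On the curved piece, which is absent for $q=0$, we show that ${\rm Re}\,\ell\ge L_e$. Here $E\equiv U(r_c)$ is real and $0\le E<U(r_0)$. In the variable $u=r^2$,

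$$\ell=-i\sqrt{wM-E}\int_{u_c}^\infty G\,du,\qquad G=\sqrt{\frac{u}{P_1P_2}},$$

$$P_1=u^3-Eu+wq^2,\qquad P_2=u^3-Mu+q^2 .$$

Both cubics factor as

$$P_i=(u+a_i)(u^2-a_iu+n_i),\qquad a_i>0,\qquad 0<n_i\le a_i^2 .\tag{14}$$

For $P_1$ the quadratic has roots $u_c$ and $\bar u_c$, so $a_1^2=4n_1\cos^22\varphi\ge n_1$. For $P_2$ it has the positive roots $r_-^2$ and $r_h^2$, where $r_-$ is the inner horizon. By continuity we may assume $a_1\ne a_2$.

The quantity $2i\,{\rm Im}\int_{u_c}^\infty G\,du$ is the integral of $G$ along an arc from $u_c$ to $\bar u_c$ passing to the right of $r_h^2$. Take this arc as a cut, together with the real intervals

$$[r_-^2,r_h^2],\qquad[-\min a_i,\,0],\qquad(-\infty,\,-\max a_i].$$

Just above these intervals, $G/|G|$ equals $i$, $i$ and $-i$, respectively. Since $G=O(u^{-5/2})$, the integrals around all the cuts add to zero. Therefore

$${\rm Re}\,\ell=\tfrac12\sqrt{wM-E}\,(I_1+I_2-I_3),\tag{15}$$

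where $I_1,I_2,I_3$ are the integrals of $|G|$ over the three intervals.

To compare $I_2$ with $I_3$, put $\xi=-u$. Then

$$|G|\,d\xi=\frac{g(\xi)\,d\xi}{\sqrt{\xi(\xi-a_1)(\xi-a_2)}},\qquad \frac1{g^2}=\xi^2+\frac{n_1n_2}{\xi^2}+(a_1+a_2)\xi+\frac{a_1n_2+a_2n_1}{\xi}+\text{const}.$$

The inversion $\tilde\xi=a_1a_2/\xi$ exchanges the two intervals and preserves the measure multiplying $g$. For $\xi<\tilde\xi$, (14) gives

$$\frac1{g(\tilde\xi)^2}-\frac1{g(\xi)^2}=(\tilde\xi^2-\xi^2)\Big(1-\frac{n_1n_2}{a_1^2a_2^2}\Big)+(\tilde\xi-\xi)\Big(a_1+a_2-\frac{n_1}{a_1}-\frac{n_2}{a_2}\Big)\ge0 .$$

Hence $I_2\ge I_3$.

Between the horizons $0\le E<U\le wM$, so $(wM-E)/(U-E)\ge wM/U\ge M/X$. In units $r_e=1$, (15) then gives

$${\rm Re}\,\ell\ge\int_{r_-}^{r_h}\!dr\sqrt{\frac{M}{X(M-X)}}=\int_3^M\!dX\,W'(X)\sqrt{\frac{M}{X(M-X)}}.\tag{16}$$

Here $W(X)$ is the distance between the two positive solutions of $r^4+2/r^2=X$. Writing the sum of their squares as $2\tau^2$, with $\tau\ge1$, one finds $W^2=2\tau^2-2/\tau$ and $X=4\tau^4-\tau^{-2}$. With $\nu=\tau^3$,

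$$4X(X-3)W'^2=\frac{(2\nu-1)(2\nu+1)^3}{(8\nu^2+1)^2}\cdot\frac{(\tau+1)(2\tau^2+1)^2}{2\tau(\tau^2+\tau+1)}.$$

The second factor is at least $3\tau$, because

$$(\tau+1)(2\tau^2+1)^2-6\tau^2(\tau^2+\tau+1)=(\tau-1)(4\tau^4+2\tau^3-2\tau-1)\ge0.$$

Also $3\tau\ge9\nu/(2\nu+1)$, by the inequality of arithmetic and geometric means. The product is then at least 1, because

$$9\nu(2\nu-1)(2\nu+1)^2-(8\nu^2+1)^2=8\nu^4+36\nu^3-34\nu^2-9\nu-1\ge0\qquad(\nu\ge1).$$

Inserting $W'\ge[4X(X-3)]^{-1/2}$ in (16), we obtain

$${\rm Re}\,\ell\ge\frac{\sqrt M}{2}\int_3^M\frac{dX}{X\sqrt{(X-3)(M-X)}}=\frac{\pi}{\sqrt{12}}=L_e.\tag{17}$$

(iii) On the ray $\varphi=\pi/6$ we have $-1\le\eta\le0$, and both $U$ and $X$ are nonnegative multiples of $e^{-2\pi i/3}$. The phases of $A_c$ and $B$ thus lie in $[-\pi,-2\pi/3)$. The integrand of (13), including $1/r_c$, has phase $\pi/6+(\arg A_c-\arg B)/2\in(0,\pi/3)$. Hence ${\rm Im}\,\ell>0$.

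The function $\ell$ diverges at $r_0$, and also at $r_h$ when $r_0<r_h<r_w$. The divergence is normally logarithmic, with phase $0$ or $-\pi/2$. For $r_0=r_h$ it is a positive multiple of $-i(r_c-r_0)^{-1/2}$, and at the origin for $q=0$ it is a positive multiple of $1/r_c$. In all cases the limiting phases lie in $[-\pi/2,\pi/6]$, so $\ell$ avoids $(-\infty,L]$ on small indentations around these points.

Along the lower boundary, $\ell-L$ therefore leaves $-L$ through the lower half plane and returns through the upper half plane, without meeting $(-\infty,0]$ in between. Its phase increases by $2\pi$, and the mirror boundary contributes the same. So **$\ell=L$ has exactly two roots in $\Omega$, counted with multiplicity.**

For $L<L_{max}$ these are two simple real roots. The outer one, with $\ell'<0$, is the bound state. At $L=L_{max}$ they form a root of order exactly two. For $L>L_{max}$ they are simple and complex conjugate, and the one in $\mathcal D$ has ${\rm Im}\,p<0$. Equation (8) holds throughout $\Omega$ by analytic continuation, so

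$${\rm Im}V(L)=\frac{\sqrt\lambda}{2\pi}\int_{L_{max}}^L{\rm Im}\,p\;dL'<0,\qquad L_{max}<L<L_e.\tag{18}$$

The results of this section are:

1. At fixed $T$, $L_{max}$ strictly decreases with $\mu$ for every rapidity and orientation.

2. For transverse motion and $L_{max}<L<L_e$, the bound state has a unique decaying continuation, and its $|{\rm Im}V|$ strictly increases with $L$.

3. For $\mu/T\le2\sqrt3\,\pi$ this interval is never empty, and the chemical potential moves the onset of ${\rm Im}V$ to shorter distances.

## IV. Entropic force

The entropic force is $\mathcal F=T\,\partial S/\partial L$ with $S=-\partial V/\partial T$ [3,9]. By (8),

$$\mathcal F=-\frac{\sqrt\lambda\,T}{2\pi}\,\frac{\partial p}{\partial T}\Big|_L .\tag{19}$$

We write $\mathcal F_\mu$ or $\mathcal F_q$ according to which variable is held fixed.

We first examine the sign of $\mathcal F_\mu$ and its behavior near $L_{max}$. Raising $T$ at fixed $\mu$ raises $r_h$. With $b=Q^2/2$, the function $m=r^4h$ changes by $\delta m=4r_h^3(1+b-2bs)\,\delta r_h>0$. At fixed $A$ this gives $\delta r=w\,\delta m/A'>0$, and so $\delta B\ge0$ by (5). Since $rA''/A'\ge3(1+bs^3)/(1-bs^3)$,

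$$r\,\delta A'=r(A''\delta r-w\,\delta m')\ge4wr_h^3\Big[3(1+bs^3)\frac{1+b-2bs}{1-bs^3}-4bs\Big]\delta r_h .$$

The fraction is at least $\min\{1,\,2/(1+s+s^2)\}$. Moreover $1+bs^3>b(1+s^3)$, and $3(1+s^3)\ge\max\{4s,\,2s(1+s+s^2)\}$ on $0\le s\le1$. The bracket is therefore positive.

The second form of (7) now gives $\partial_TL<0$ at fixed $p$ and $\mu$. Hence $\mathcal F_\mu>0$ on the bound branch, where $\partial_pL<0$.

If $L_{max}<L_e$, the double root found above gives $p=p_*+c\sqrt{L_{max}-L}+O(L_{max}-L)$ with $c>0$. Inserting this in (18) and (19),

$$\lim_{\delta\to0^+}\frac{\delta^2\,\mathcal F_\mu(L_{max}-\delta)}{|{\rm Im}V(L_{max}+\delta)|}=-\frac34\,T\,\frac{\partial L_{max}}{\partial T}\Big|_\mu>0.\tag{20}$$

The force diverges as $\delta^{-1/2}$ at the point where ${\rm Im}V$ starts as $\delta^{3/2}$.

We now turn to the global relation. Fix a plasma state with charge $q_1$ and a distance $L<\min(L_{max},L_e)$. We regard $\ell$ as a function of $E=U(r_c)$ and $M$, so that $p^2=E-wM$ and

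$$\frac{A_c}{B}=w\,\frac{E/w-M}{X-M}.$$

For real $r>r_c>r_0$, (5) gives $X>E/w$. It follows that for real $r_c>r_0$,

$$\partial_M\ell<0\quad\text{if $M$ is real and }A_c>0,\qquad\qquad{\rm Im}\,\ell<0\quad\text{if }{\rm Im}M>0.\tag{21}$$

In particular, $L_{max}$ strictly decreases with $M$ at fixed $q$. By (11) it tends to zero. The scaling $(M,q,L)\to(\alpha^4M,\alpha^3q,L/\alpha)$ shows that every $q\in[0,q_1]$ has plasma states with $L_{max}>L$. There is thus a unique plasma state $M_*(q)$ with $L_{max}=L$. Also $L<L_e$ for all these $q$, so Section III applies.

We prove the following statement for each $q\in[0,q_1]$.

**(P)** *There is a holomorphic function $E(M)$ on $\mathbb C\setminus[M_*,\infty)$ whose values are simple roots of $\ell=L$. It is real for $M<M_*$ and has ${\rm Im}E<0$ for ${\rm Im}M>0$. It extends continuously to both sides of the cut and has a finite limit at infinity. On the upper side of the cut it is the decaying root of Section III.*

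The proof is by continuation in $q$, in four steps.

*Step 1: local solutions along the cut.* Near any real $M>M_*$, the decaying root is simple. It therefore depends analytically on $M$ and $q$.

Near $M_*$, (21) lets us solve $\ell=L$ for $M$ as a function of $E$. This function has a nondegenerate maximum at some $E_*>wM_*$. So $E$ is analytic in $q$ and $\zeta=\sqrt{M_*-M}$. We choose the branch with $\partial_\zeta E>0$, which has ${\rm Im}E<0$ for ${\rm Im}M>0$.

Near infinity, with ${\rm Im}M\ge0$, we put $U=E+t$ and rotate the contour:

$$\ell=2\int_0^{-i\infty}\frac{dt}{\sqrt t}\;r'(E+t)\sqrt{\frac{A_c}{B}},\qquad\frac{A_c}{B}=\frac{w+O(1/M)}{1-t/M+O(1/M)}.$$

Here $r(U)$ is the inverse of $U(r)$. Since ${\rm Re}(1-t/M)\ge1$, for large $|M|$ this expression is holomorphic in a full disc around any real $E>U(r_0)$. By dominated convergence it tends to

$$\ell_\infty(E)=2\sqrt w\int_0^\infty\frac{dt}{\sqrt t}\,r'(E+t),$$

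locally uniformly in $E$ and $q$. By convexity of $U$, $\ell_\infty$ falls from $\infty$ to $0$ with negative derivative. So $\ell_\infty=L$ has a simple root $E_\infty$, and Rouché's theorem gives a unique nearby root of $\ell=L$ for large $|M|$.

For negative $M$ this root is real, with $dE/dM<0$. For $0\le\arg M<\pi$ it cannot be real, by (21) and (i). It therefore lies in the lower half plane, and for positive $M$ it is the decaying root by uniqueness in $\Omega$.

Together, these three local solutions show that the boundary values in (P) are jointly continuous in $q$ and $\zeta\in i\mathbb R\cup\{\infty\}$.

*Step 2: (P) holds at $q=0$.* Take ${\rm Im}M>0$. The domain $\mathcal D$ is now the sector $0<\varphi<\pi/4$. On $\varphi=0$ we have ${\rm Im}\,\ell<0$ by (21). Near the origin $\ell$ is asymptotic to a positive multiple of $1/r_c$, and at infinity it vanishes. On $\varphi=\pi/4$ we have $X<E/w$, so the integrand of (13) has phase in $(\pi/4,3\pi/4)$ and ${\rm Im}\,\ell>0$.

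The argument principle gives exactly one root in $\mathcal D$. It is simple, and hence holomorphic in $M$. By uniqueness it agrees with the local solutions of Step 1.

For real $M<M_*$ there is a real root with $\partial_E\ell<0$. For $M>0$ it is the bound state, and for $M\le0$ the function (13) decreases monotonically from $\infty$ to $0$. By (21), $dE/dM<0$, so this root moves into $\mathcal D$ when $M$ enters the upper half plane. It therefore also agrees with the unique root. Reflection gives (P).

*Step 3: (P) persists under small changes of $q$.* The closed upper half plane together with infinity is compact. At each of its points, $E(M)$ is a simple root or is one of the local solutions of Step 1. In either case it has a locally unique continuation to nearby $q$, at fixed $\zeta$.

Finitely many neighborhoods suffice, and uniqueness makes the continuations agree on overlaps. The resulting function is real for $M<M_*$ and has the required values on the cut. The maximum principle gives ${\rm Im}E<0$ for ${\rm Im}M>0$.

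*Step 4: (P) passes to limits.* Suppose (P) holds for $q_n\to q$. As functions of $\zeta$ on ${\rm Re}\,\zeta\ge0$, the $E_n$ converge uniformly on the boundary, by Step 1. By the maximum principle they converge uniformly everywhere, and the limit has ${\rm Im}E<0$ for ${\rm Im}M>0$.

The limit is then decreasing on $M<M_*$, so there $E\ge E_*>wM_*$ and $A_c,B>0$. Thus $\ell$ is holomorphic at every point $(E(M),M)$ of the cut plane, and $\ell=L$ holds in the limit.

The functions $\partial_E\ell$ along the $E_n$ have no zeros, and their limit is nonzero next to the cut. By Hurwitz's theorem the limit has no zeros, so the roots remain simple.

The set of $q\in[0,q_1]$ satisfying (P) is thus nonempty, open and closed, which proves (P). On plasma states with $M<M_*$, $dE/dM<0$ and (21) give $\partial_E\ell<0$. So $E(M)$ is the bound state there.

It follows that $p=\sqrt{E-wM}$ is holomorphic in the cut plane, with $p=\sqrt{-wM}+O(|M|^{-1/2})$. Apply Cauchy's formula in the cut disc $|M'|<\Lambda$. The circle contributes $\frac2\pi\sqrt{w\Lambda}+O(\Lambda^{-1/2})$, and (18) gives the discontinuity. We obtain

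$$\frac{\partial V}{\partial L}(L;M,q)=\lim_{\Lambda\to\infty}\Big[\frac{\sqrt{\lambda\Lambda}\,\cosh\beta}{\pi^2}-\frac1\pi\int_{M_*}^{\Lambda}dM'\,\frac{\partial_L|{\rm Im}V(L;M',q)|}{M'-M}\Big].\tag{22}$$

There is no unknown subtraction constant, and every $M'$ in the integral is a physical plasma state. Acting with $-T\partial_T$ gives the entropic force in either ensemble.

At fixed charge the result is simplest. From (2), $T(\partial M/\partial T)_q=8\pi^2T^2r_h^2/(2+5Q^2)$, so

$$\boxed{\;\mathcal F_q(L)=\frac{8\pi T^2r_h^2}{2+5Q^2}\int_{M_*}^\infty dM'\;\frac{\partial_L|{\rm Im}V(L;M',q)|}{(M'-M)^2}\;}\tag{23}$$

The integrand is positive, so we may integrate over $L$ under the integral sign. With the subtraction (8) the entropy vanishes as $L\to0$, and

$$S_q(L)=\frac{8\pi Tr_h^2}{2+5Q^2}\int_{M_*}^\infty dM'\;\frac{|{\rm Im}V(L;M',q)|}{(M'-M)^2}.\tag{24}$$

At $\mu=0$, scaling trades $M'$ for $L'=L(M'/M)^{1/4}$. Equation (23) then becomes a relation at a single temperature and rapidity,

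$$\mathcal F(L)=\frac{16L^2}{\pi}\int_{L_{max}}^\infty dL'\;\frac{L'^5}{(L'^4-L^4)^2}\,\frac{\partial|{\rm Im}V(L')|}{\partial L'}.\tag{25}$$

For transverse motion at any rapidity, the results of this section are:

1. The imaginary potential determines the entropic force through (22) and (23). By (12), these hold for all $L<L_{max}$ if $\mu/T\le2\sqrt3\,\pi$, and for $L\le0.96\,L_{max}$ in every plasma state.

2. Conversely, $\mathcal F_q$ determines $\partial_L{\rm Im}V$ by analytic continuation in $M$.

3. The entropic force is positive in both ensembles. When $L_{max}<L_e$ it diverges at the onset of ${\rm Im}V$, with amplitudes related by (20).

## V. Conclusion

We have studied a moving quarkonium in the charged AdS$_5$ plasma analytically. At fixed temperature, the chemical potential shortens the dissociation length for all rapidities and orientations. This proves the trend seen in [12].

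For a pair at rest or in transverse motion, the entropic force and the imaginary potential are related by the exact formula (23). They respond to $\mu$ through the same dissociation length because that length marks the branch point of a single function. The range $\mu/T\le2\sqrt3\,\pi\approx10.9$ is sufficient for the relation to hold at all bound separations, and we do not claim that it is optimal.

The results concern the classical string, with $\mu$ conjugate to an R-charge. They make no statement about the fluctuation estimate of [5], or about the monotonicity of $\mathcal F$ in $\mu$ at every fixed distance. The integrals contain the saddle that continues the bound state. Where a more slowly decaying saddle dominates the Wilson loop, as in [8], using its decay rate in (24) gives a lower bound on the entropy. The dispersion relation for other orientations remains open.
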